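\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathfrak{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\veps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Extinction, smoothing effects, and Green functions]{Local and nonlocal fast diffusion equations.\\ Extinction, smoothing effects,\\ and Green functions}
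\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fast diffusion, finite time extinction, smoothing effects, Green functions, L\'evy operators, capacities, Hardy--Littlewood--Sobolev inequalities, conservation of mass}
\subjclass[2020]{35K55, 35K67, 35B45, 35R11, 31C15, 47H20}

\begin{abstract}
We determine which nonnegative solutions of
\[
\partial_tu+(-\Op)[u^m]=0,\qquad 0<m<1,
\]
vanish in finite time and which become bounded. Here $\Op$ generates an arbitrary sub-Markovian semigroup. If $G$ is its Green operator, the extinction time lies between $\Theta$ and $\Theta/(m^m(1-m))$, where
\[
\Theta=\bigg\|\frac{G[(Gu_0)^{1/m}]}{Gu_0}\bigg\|_{L^\infty}^m .
\]
For $-\Op=(-\Delta)^{\alpha/2}$ with $\alpha\in(0,2]$ and $m<(N-\alpha)/N$, it follows that a solution vanishes if and only if the measure $u_0\dd x$ is dominated by a multiple of the Riesz capacity $\capa_{\alpha,1/(1-m)}$. To our knowledge this is the first characterization of extinction, even for the Laplacian.

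The same quantity, computed with the resolvent, gives matching upper and lower bounds for $\|u(t)\|_{L^\infty}$ for every operator and every datum. In particular, $L^r$--$L^\infty$-smoothing holds exactly when $(I-\Op)^{-1}$ maps $L^r$ into $L^{r/m}$. For L\'evy operators we also prove a dichotomy: either all integrable solutions conserve mass, or all solutions with bounded and compactly supported data vanish in finite time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

We study nonnegative solutions of the generalized fast diffusion equation
\begin{equation}\label{FDE}\tag{FDE}
\begin{cases}
\partial_tu+(-\Op)[u^m]=0&\text{in }X\times(0,\infty),\\
u(\cdot,0)=u_0&\text{on }X,
\end{cases}
\end{equation}
where $0<m<1$ and $\Op$ generates a sub-Markovian semigroup on a measure space $X$. The main examples are L\'evy operators on $X=\R^N$, among them the Laplacian, the fractional Laplacian, anisotropic stable operators, and operators of order zero. Elliptic operators on domains, manifolds, and graphs are covered as well.

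For $m>1$, Bonforte and Endal \cite{BE} asked which operators give bounded solutions. They obtained sufficient conditions in terms of the Green functions of $-\Op$ and $I-\Op$, and related the resulting estimates to functional inequalities. When $m<1$ the problem changes in two ways. Boundedness depends on the datum, even for the Laplacian, and it has an extreme form: the solution may be identically zero after a finite time. Our first question is therefore
\[
\textit{Which initial data lead to extinction, and at what time?}
\]

Let us recall what is known for $-\Op=(-\Delta)^{\alpha/2}$ with $0<\alpha\le2$ and $\alpha<N$. Set $m_c:=(N-\alpha)/N$ and $p_*:=N(1-m)/\alpha$. If $m>m_c$, integrable data give bounded solutions of constant mass. If $m<m_c$, solutions with data in $L^1\cap L^{p_*}$ vanish in finite time \cite{BC1,PQRV}, and symmetrization extends this to the Marcinkiewicz space $L^{p_*,\infty}$ \cite{V06,VV}. A thorough account of extinction and smoothing in the Lebesgue and Marcinkiewicz scales, with uniqueness results and counterexamples, was given recently in \cite{BPQ}. In the opposite direction, for $\alpha=2$ the local mass estimate of Herrero and Pierre \cite{HP} shows that extinction forces the Morrey bound
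\begin{equation}\label{eq:Morrey}
\int_{B_R(x)}u_0\le CR^{N-\frac{\alpha}{1-m}}\qquad\text{for all $x$ and $R$,}
\end{equation}
see \cite[Chapter 5]{V06}. The Marcinkiewicz condition is not necessary, and \eqref{eq:Morrey} is not sufficient (Section \ref{sec:examples}). We know of no earlier condition that is both. For other operators, extinction has been derived from Sobolev-type inequalities or from bounds on the Green function, see for instance \cite{BII} for bounded domains and \cite{BHSW} for graphs.

We answer the question for all operators at once. With $G:=(-\Op)^{-1}$, Theorem \ref{thm:ext} states that the solution vanishes in finite time if and only if
\begin{equation}\label{eq:introcond}
G\big[(Gu_0)^{1/m}\big]\le\tau^{1/m}\,Gu_0<\infty\qquad\text{a.e., for some $\tau<\infty$.}
\end{equation}
The best $\tau$ gives the extinction time $T$ up to the factor $1/(m^m(1-m))$. For the Laplacian and the fractional Laplacian with $m<m_c$, this becomes (Corollary \ref{cor:cap})
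\begin{equation}\label{eq:introcap}
T^{\frac1{1-m}}\eqsim\sup_{E\text{ compact}}\ \frac{\int_Eu_0}{\capa_{\alpha,\frac1{1-m}}(E)} .
\end{equation}

Condition \eqref{eq:introcond} is familiar from an elliptic problem: it governs the solvability of the Lane--Emden equation $-\Op F=F^{1/m}+\eta u_0$ for small $\eta>0$ \cite{BrCa,KV}. For Riesz potentials, its equivalence with a capacity bound is due to Maz'ya and Verbitsky \cite{MV}; see also \cite{BP,AP,KS}. The same capacity exponents occur in Pierre's existence theory for fast diffusion with measure data \cite{P87}. What we add is that \eqref{eq:introcond} is the exact criterion for extinction.

The second question is the counterpart of the one in \cite{BE}:
\[
\textit{For which operators and which data is the solution bounded, and by what?}
\]
Our answer is a reduction to the first question. Up to constants, $u$ falls below the level $k$ by time $t$ exactly when the solution of $\partial_tv+(\lambda-\Op)[v^m]=0$, with the same datum and with $\lambda=k^{1-m}/t$, vanishes by time $t$. This gives two-sided bounds on $\|u(t)\|_{L^\infty}$ for each individual solution (Theorem \ref{thm:smooth}).

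Taking the worst datum in $L^r$, we find that smoothing is equivalent to a Hardy--Littlewood--Sobolev inequality for the resolvent (Theorem \ref{thm:Lr}). For a L\'evy operator, all integrable data give bounded solutions if and only if
\[
\mathbb G_{I-\Op}\in L^{1/m}(\R^N),
\]
where $\mathbb G_{I-\Op}$ is the Green function of $I-\Op$. Thus assumption $(\mathrm G_3)$ of \cite{BE}, a sufficient condition when $m>1$, is necessary and sufficient for fast diffusion. This may be compared with the theorem of B\'enilan and Berger \cite{BB}, who fixed the Laplacian and characterized the admissible nonlinearities. The decay of the Green function at infinity decides, in the same way, between conservation of mass and extinction (Theorem \ref{thm:dich}).

The proofs use the dual formulation of the equation, which goes back to Pierre \cite{P82}, and the Green function method of \cite{BV15,BII}, in the resolvent form introduced in \cite{BE}. The main new ingredient is a barrier for the dual equation built from the two potentials in \eqref{eq:introcond}. No symmetry, scaling, or kernel estimate is needed for it.

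\subsubsection*{Notation}
Throughout,
\[
p:=\frac1{1-m},\qquad q:=\frac1m,\qquad \kappa:=\frac1{m^m(1-m)} .
\]
The exponents $p$ and $q$ are conjugate, and $p-1=mp$, $(p-1)q=p$, $(p-1)(q-1)=1$. We write $\|\cdot\|_r$ for the norm of $L^r(X)$. Inequalities between functions hold a.e., ``finite'' means finite a.e., and $\inf\emptyset=\infty$. Positive constants $C,c$ depend only on $m$ unless we say otherwise; under assumption \eqref{K} below they may also depend on $N,\alpha,K_0$. We write $a\eqsim b$ for $ca\le b\le Ca$.

\section{Assumptions and minimal solutions}\label{sec:ass}

Let $(X,\mathrm dx)$ be a $\sigma$-finite measure space. The standing assumptions are:
\begin{align}
&\text{$0<m<1$, and $u_0:X\to[0,\infty]$ is measurable.}\tag{$\mathrm H_{m,u_0}$}\label{Hm}\\
&\begin{aligned}
&\text{$\Op$ generates a strongly continuous semigroup $(P_t)$ of positive}\\
&\text{contractions on $L^1(X)$, and $\|P_tw\|_\infty\le\|w\|_\infty$ for $w\in L^1\cap L^\infty$.}
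\end{aligned}\tag{$\mathrm H_{\Op}$}\label{HL}
\end{align}
Assumption \eqref{HL} says that $-\Op$ is densely defined, $\mathfrak m$-accretive, and Dirichlet in $L^1$, in the terminology of \cite{BE}. It is preserved when $\Op$ is replaced by $\Op-\lambda$ with $\lambda\ge0$.

For $\lambda>0$ let $G_\lambda:=(\lambda-\Op)^{-1}=\int_0^\infty\e^{-\lambda t}P_t\dd t$. We extend $P_t$ and $G_\lambda$ to $[0,\infty]$-valued functions by monotone limits, and we set $Gw=G_0w:=\sup_{\lambda>0}G_\lambda w$. Since $P_t1\le1$, Jensen's inequality gives
\begin{equation}\label{eq:Jensen}
(P_tw)^q\le P_t[w^q]\qquad\text{and}\qquad\lambda G_\lambda[w^m]\le(\lambda G_\lambda w)^m .
\end{equation}
A finite function $f\ge0$ is \emph{$\lambda$-supermedian} if $\e^{-\lambda t}P_tf\le f$ for all $t>0$. Examples are nonnegative constants, finite potentials $G_{\lambda'}w$ with $w\ge0$ and $0\le\lambda'\le\lambda$, and sums of these.

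Some results need one of the following additional assumptions:
\begin{align}
&\text{$X=\R^N$, and each $P_t$ is the convolution with a measure.}\tag{L}\label{L}\\
&\begin{aligned}
&\text{$X=\R^N$, $\alpha\in(0,2]$, $\alpha<N$, and $P_t$ has a kernel $\mathbb H$ such that}\\
&\mathbb H(x,y,t)\le K_0\,t\,(t^{1/\alpha}+|x-y|)^{-N-\alpha}\quad\text{for all }x,y,t,\\
&\mathbb H(x,y,t)\ge K_0^{-1}t^{-N/\alpha}\quad\text{if }|x-y|\le t^{1/\alpha}.
\end{aligned}\tag{K}\label{K}
\end{align}
Every L\'evy operator satisfies \eqref{L}; in that case $G_\lambda$ is the convolution with a measure $\mathbb G_\lambda$. Assumption \eqref{K} holds for $(-\Delta)^{\alpha/2}$, for uniformly elliptic operators in divergence form \cite{Aro}, and for symmetric jump kernels comparable to $|x-y|^{-N-\alpha}$ \cite{CK}.

Let $\D:=\{0\le g\in L^1\cap L^\infty\}$. Solutions are built from the implicit scheme
\begin{equation}\label{eq:scheme}
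v_0=g,\qquad v_j+h(\veps-\Op)[v_j^m]=v_{j-1}\quad\text{for }j\ge1,
\end{equation}
with $\veps,h>0$. The following standard facts are proved in Appendix \ref{app:existence}.

\begin{proposition}[Existence and a priori results]\label{prop:exist}
Let $\veps>0$ and $g\in\D$.
\begin{enumerate}[{\rm(a)}]
\item The scheme \eqref{eq:scheme} has a unique solution with $v_j\in\D$ and $v_j^m\in\mathrm{dom}(\Op)$. As $h\to0$, $v_{\lfloor t/h\rfloor}$ converges in $L^1$, locally uniformly in $t$, to a limit $S^\veps_tg$.
\item $(S_t^\veps)$ is a strongly continuous semigroup of order-preserving $L^1$-contractions on $\D$. Moreover, $\|S^\veps_tg\|_r\le\|g\|_r$ for $1\le r\le\infty$, and $S^\veps_tg$ is nonincreasing in $\veps$.
\item $S^\veps_t[ag]=aS^\veps_{a^{m-1}t}g$ for $a>0$, and $S^\veps_tg\le(t/s)^pS^\veps_sg$ for $0<s<t$.
\end{enumerate}
\end{proposition}

\begin{definition}[Minimal solution]
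The \emph{minimal solution} of \eqref{FDE} is the increasing limit $u(t):=\lim_nS^{\veps_n}_tg_n$, where $\veps_n\downarrow0$ and $\D\ni g_n\uparrow u_0$. Its \emph{extinction time} and \emph{smoothing time} are
\[
T(u_0):=\inf\{t>0:u(t)=0\},\qquad T^{\rm b}(u_0):=\inf\{t>0:u(t)\in L^\infty\}.
\]
For $\lambda\ge0$, $T_\lambda(u_0)$ denotes the extinction time when $\Op$ is replaced by $\Op-\lambda$.
\end{definition}

\begin{remark}\label{rem:minimal}
\begin{enumerate}[{\rm(a)}]
\item If $\veps>0$ and $\D\ni g\le u_0$, then $S^\veps_tg=\lim_nS^\veps_t[\min\{g,g_n\}]\le u(t)$. Hence $u$ does not depend on the approximating sequences, $\|u(t)\|_\infty$ is nonincreasing, and $u(s+\cdot)$ is the minimal solution with datum $u(s)$.
\item $T_\lambda(u_0)\le t$ if and only if $S^\veps_tg=0$ for all $\veps>\lambda$ and all $\D\ni g\le u_0$. Thus $T_\lambda$ is nondecreasing in $u_0$, and $T_\lambda(au_0)=a^{1-m}T_\lambda(u_0)$.
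\item In the classical settings, $u$ is the usual solution. For symmetric L\'evy operators and $u_0\in\D$, it is the unique bounded and integrable distributional solution \cite{TEJ}. For the Laplacian and $u_0\in L^1_{\rm loc}$, it is the solution of \cite{HP}. For the fractional Laplacian, it is the solution constructed in \cite{BV14}, which is unique in its weighted class \cite{RC,BPQ}.
\end{enumerate}
\end{remark}

\section{Statements of main results}

In all statements we assume \eqref{Hm} and \eqref{HL}, and $u$ is the minimal solution. For $\lambda\ge0$, define
\begin{equation}\label{eq:Theta}
\Theta_\lambda(u_0):=\inf\big\{\tau>0:\ G_\lambda[(G_\lambda u_0)^q]\le\tau^q\,G_\lambda u_0\big\}
\end{equation}
if $G_\lambda u_0$ is finite, and $\Theta_\lambda(u_0):=\infty$ otherwise.

\subsection{Extinction}

\begin{theorem}[Extinction time]\label{thm:ext}
\begin{enumerate}[{\rm(a)}]
\item For every $u_0$,
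\[
\Theta_0(u_0)\le T(u_0)\le\frac{\Theta_0(u_0)}{m^m(1-m)} .
\]
\item $T(u_0)<\infty$ if and only if there are $\eta>0$ and a finite $F\ge0$ such that $F\ge G[F^q+\eta u_0]$.
\item For any two data, $T(u_0+\tilde u_0)^p\le T(u_0)^p+T(\tilde u_0)^p$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(a)}]
\item The constants do not depend on the operator, and both tend to $1$ as $m\to0$. For $-\Op=I$ we have $T=\Theta_0/(1-m)$, so the upper constant is optimal up to the factor $m^{-m}<1.45$.
\item By part (c), the data that lead to extinction form a convex cone, on which $T^{1/(1-m)}$ is subadditive and homogeneous of degree one.
\item Applied to $\Op-\lambda$, part (a) reads $\Theta_\lambda\le T_\lambda\le\kappa\Theta_\lambda$.
\end{enumerate}
\end{remark}

\subsection{Smoothing effects for a given datum}

\begin{theorem}[Two-sided smoothing]\label{thm:smooth}
Let $\Lambda(t):=\inf\{\lambda\ge0:\Theta_\lambda(u_0)\le t\}$. Then
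\[
\frac1\kappa\,t\,\Lambda(2t)\le\|u(t)\|_\infty^{1-m}\le C\,t\,\Lambda\Big(\frac t{4\kappa}\Big)\qquad\text{for all }t>0.
\]
Moreover, $\inf_{\lambda\ge0}\Theta_\lambda(u_0)\le T^{\rm b}(u_0)\le\kappa\inf_{\lambda\ge0}\Theta_\lambda(u_0)$.
\end{theorem}

In particular, $u(t)$ is bounded for all $t>0$ if and only if $\inf_\lambda\Theta_\lambda(u_0)=0$. A positive and finite infimum corresponds to delayed smoothing.

\subsection{Explicit criteria}

Let $I_\alpha w(x):=\int_{\R^N}|x-y|^{\alpha-N}w(y)\dd y$. For $R\in(0,\infty]$, let $[u_0]_R$ be the least $A\in[0,\infty]$ such that
\[
\int_B\big(I_\alpha[u_0\one_B]\big)^q\dd x\le A^q\int_Bu_0\dd x\qquad\text{for all balls $B$ of radius at most $R$.}
\]
We put $[u_0]_R:=\infty$ if $u_0\notin L^1_{\rm loc}$.

\begin{theorem}[Operators of order $\alpha$]\label{thm:explicit}
Assume \eqref{K}. Then $\Theta_\lambda(u_0)\eqsim[u_0]_R$ for all $\lambda\ge0$, where $R=\lambda^{-1/\alpha}$. In particular,
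\[
T(u_0)\eqsim[u_0]_\infty\qquad\text{and}\qquad T^{\rm b}(u_0)\eqsim\lim_{R\to0}[u_0]_R .
\]
\end{theorem}

For compact $E\subset\R^N$, let $\capa_{\alpha,p}(E):=\inf\{\|w\|_p^p:w\ge0,\ I_\alpha w\ge1\text{ on }E\}$.

\begin{corollary}[Extinction and capacity]\label{cor:cap}
Assume \eqref{K} and $m<(N-\alpha)/N$. Then
\[
T(u_0)^{p}\eqsim\sup_{E}\frac{\int_Eu_0\dd x}{\capa_{\alpha,p}(E)}\eqsim\sup_{w\ge0}\frac{\int(I_\alpha w)^pu_0\dd x}{\int w^p\dd x}.
\]
If $T=T(u_0)<\infty$, then
\[
\sup_{E}\frac{\int_Eu(x,t)\dd x}{\capa_{\alpha,p}(E)}\eqsim(T-t)^{\frac1{1-m}}\qquad\text{for all }0\le t<T.
\]
\end{corollary}

Thus all solutions that vanish do so at the same rate, when this rate is measured in the capacitary norm.

\subsection{Which operators produce bounded solutions}

For $1\le r<\infty$ and $\lambda\ge0$, let $\Gamma_r(\lambda)\in[0,\infty]$ be the best constant in the Hardy--Littlewood--Sobolev inequality
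\[
\|G_\lambda w\|_{r/m}\le\Gamma_r(\lambda)\|w\|_r\qquad\text{for all }0\le w\in L^r.
\]

\begin{theorem}[$L^r$--$L^\infty$-smoothing]\label{thm:Lr}
Let $1\le r<\infty$.
\begin{enumerate}[{\rm(a)}]
\item The following statements are equivalent:
\begin{enumerate}[{\rm(i)}]
\item For each $u_0\in L^r$, $u(t)$ is bounded for all $t>0$.
\item For each $u_0\in L^r$, $u(t)$ is bounded for some $t>0$.
\item $\Gamma_r(1)<\infty$.
\end{enumerate}
\item All solutions with data in $L^r$ vanish in finite time if and only if $\Gamma_r(0)<\infty$. In that case $T(u_0)\le4^p\,\Gamma_r(0)\|u_0\|_r^{1-m}$.
\item Let $\Lambda_r(t):=\inf\{\lambda\ge0:\Gamma_r(\lambda)\le t\}$. For all $t,M>0$,
\[
c\,t\,\Lambda_r\big(2tM^{m-1}\big)\le\sup_{\|u_0\|_r\le M}\|u(t)\|_\infty^{1-m}\le C\,t\,\Lambda_r\big(c\,tM^{m-1}\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:Levy}
Under \eqref{L}, $\Gamma_1(\lambda)=\|\mathbb G_\lambda\|_{1/m}$, with the value $\infty$ if $\mathbb G_\lambda$ has no density in $L^{1/m}$. This follows by letting $w$ approach a Dirac mass. If $\Gamma_1(1)<\infty$, then $\Gamma_1(\lambda)\to0$ as $\lambda\to\infty$ by dominated convergence. Part (c) then gives a finite bound, of the correct order, for every $t>0$.
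\end{remark}

\begin{theorem}[Mass conservation or extinction]\label{thm:dich}
Assume \eqref{L}.
\begin{enumerate}[{\rm(a)}]
\item If $G[\one_{B_1}]\in L^{1/m}(\R^N)$, then $T(u_0)<\infty$ for every bounded and compactly supported $u_0$.
\item Otherwise, $\|u(t)\|_1=\|u_0\|_1$ for every $u_0\in L^1$ and every $t>0$.
\end{enumerate}
\end{theorem}

\section{Proofs in the Green function setting}\label{sec:proofs}

We first explain Theorem \ref{thm:ext}(a) formally. The potential $U=Gu$ solves $\partial_tU=-u^m$, and starts from $f:=Gu_0$. If $u$ vanishes at time $T$, then $f=\int_0^Tu^m\dd t$, and Jensen's inequality gives
\[
G[f^q]\le T^{q-1}\int_0^TU(t)\dd t\le T^qf.
\]
Conversely, assume that $F:=\tau^{-q}G[f^q]\le f$, and let $\overline U=a(t)f+b(t)F$ with $a,b\ge0$ nonincreasing. Then $(-\Op[\overline U])^m\ge b^mf/\tau$, so $\overline U$ is a supersolution if $(a+b)'\ge-b^m/\tau$. We first bring $a$ from $1$ to $0$ with $b=m$, and then bring $b$ to $0$. This takes the time $\kappa\tau$.

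\subsection{The dual formulation}

Let $g\in\D$, $0<\veps\le\lambda$, and $v(t):=S^\veps_tg$. Applying $G_\lambda$ to \eqref{eq:scheme} gives
\begin{equation}\label{eq:discdual}
G_\lambda v_j+hv_j^m=G_\lambda v_{j-1}+h(\lambda-\veps)G_\lambda[v_j^m].
\end{equation}
Since $|a^m-b^m|^q\le|a-b|$, the functions $v_{\lfloor t/h\rfloor}^m$ converge to $v^m(t)$ in $L^q$, locally uniformly in $t$. Summing \eqref{eq:discdual} and letting $h\to0$, we get, for $0\le s<t$,
\begin{equation}\label{eq:dual}
G_\lambda v(t)+\int_s^tv^m\dd\sigma=G_\lambda v(s)+(\lambda-\veps)\int_s^tG_\lambda[v^m]\dd\sigma .
\end{equation}
The case $\lambda=\veps$ shows that $G_\veps v(t)$ is nonincreasing in $t$. By Proposition \ref{prop:exist}(c), $v^m(t)\le2^{mp}v^m(\sigma)$ for $(s+t)/2\le\sigma\le t$. Hence we also have the fundamental upper bound (cf.~\cite{BII})
\begin{equation}\label{eq:fund}
v^m(t)\le\frac{2^p}{t-s}\,G_\veps v(s)\qquad\text{for }0\le s<t.
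\end{equation}

\subsection{Lower bounds for the extinction time}

\begin{proposition}\label{prop:lower}
Let $\lambda\ge0$ and $T:=T_\lambda(u_0)<\infty$. Then $\Theta_\lambda(u_0)\le T$, and
\begin{equation}\label{eq:necHLS}
\|G_\lambda u_0\|_{rq}\le T\|u_0\|_r^m\qquad\text{for }1\le r<\infty.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\lambda=0$, after replacing $\Op$ by $\Op-\lambda$, and that $u_0\not\equiv0$, so that $T>0$. Let $\veps>0$, $\D\ni g\le u_0$, and $v(t)=S^\veps_tg$. Since $v(T)=0$, \eqref{eq:dual} gives
\[
f_\veps:=G_\veps g=\int_0^Tv^m\dd t.
\]
By Minkowski's inequality, $\|f_\veps\|_{rq}\le T\|g\|_r^m$. By Jensen's inequality,
\begin{equation}\label{eq:feps}
G_\veps[f_\veps^q]\le T^{q-1}\int_0^TG_\veps v(t)\dd t\le T^qf_\veps .
\end{equation}
As $\veps\downarrow0$ and $g\uparrow u_0$, $f_\veps$ increases to $f:=Gu_0$. We obtain \eqref{eq:necHLS} and $G[f^q]\le T^qf$.

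It remains to show that $f$ is finite. We use an argument in the spirit of Weissler \cite{W}. Let $Q_s:=\e^{-\veps s}P_s$, take $\phi\in\D$ with $\|\phi\|_1=1$, and set
\[
y(s):=\int_X\phi\,Q_sf_\veps\dd x,\qquad z(s):=\int_s^\infty y(\sigma)^q\dd\sigma .
\]
The function $y$ is continuous and nonincreasing. By \eqref{eq:Jensen} and \eqref{eq:feps},
\[
z(s)\le\int_X\phi\,Q_sG_\veps[f_\veps^q]\dd x\le T^qy(s).
\]
Hence $z'\le-T^{-q^2}z^q$, and so $s\,y(2s)^q\le z(s)\le C(m,T)s^{-1/(q-1)}$. This bound does not depend on $\phi$, $\veps$, or $g$. Therefore $P_sf\in L^\infty$ for every $s>0$. If $f=\infty$ on a set $E$ of finite measure, then $nP_s\one_E\le P_sf$ for all $n$, so $P_s\one_E=0$ for all $s>0$. By strong continuity, $E$ is a null set.
\end{proof}

\subsection{The barrier}

The next result is the key step, both for extinction and for smoothing.

\begin{proposition}[Barrier]\label{prop:barrier}
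Let $0<\veps\le\lambda$, $\tau>0$, $\delta\in(0,1)$, and $g\in\D$. Assume that $f$ is $\lambda$-supermedian, and that
\[
G_\lambda g\le f\qquad\text{and}\qquad G_\lambda[f^q]\le\tau^qf.
\]
Then there is a constant $C_\delta$, depending only on $m$ and $\delta$, such that
\[
\lambda G_\lambda S^\veps_tg\le C_\delta(\lambda t)^p\qquad\text{for all }t\ge\frac{\kappa\tau}{1-\delta}.
\]
\end{proposition}

\begin{proof}
Let $(v_j)$ solve \eqref{eq:scheme} with $h\le\tau$, and set $U_j:=G_\lambda v_j$. By \eqref{eq:discdual} and \eqref{eq:Jensen},
\begin{equation}\label{eq:sub}
U_j-h(\lambda U_j)^m\le U_{j-1}-hv_j^m .
\end{equation}

\smallskip\noindent\emph{Step 1: Definition of the barrier.} Define positive numbers $\beta_j,b_j$ and nonnegative numbers $a_j$ by
\[
\beta_0:=1+m,\qquad\beta_j+h\frac{1-\delta}{\tau}\,b_j^m=\beta_{j-1},\qquad b_j:=\min\{\beta_j,m\},\qquad a_j:=\beta_j-b_j .
\]
These sequences are nonincreasing. With $K>0$ to be chosen, let
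\[
c_j:=K\lambda^{p-1}(jh+\tau)^p,\qquad w_j:=b_j\tau^{-q}f^q,\qquad\overline U_j:=G_\lambda w_j+a_jf+c_j .
\]
Note that $w_j^m=b_j^mf/\tau$, and that $G_\lambda w_j=b_jF$ with $F:=\tau^{-q}G_\lambda[f^q]\le f$.

\smallskip\noindent\emph{Step 2: The barrier is a supersolution.} We claim that, for a suitable $K=K(m,\delta)$,
\begin{equation}\label{eq:super}
\overline U_{j-1}-hw_j^m\le\overline U_j-h(\lambda\overline U_j)^m .
\end{equation}
Since $F\le f$ and $a_j,b_j$ are nonincreasing,
\[
\overline U_{j-1}-\overline U_j\le(\beta_{j-1}-\beta_j)f-(c_j-c_{j-1})=h(1-\delta)w_j^m-(c_j-c_{j-1}).
\]
It therefore suffices to prove that
\begin{equation}\label{eq:need}
(\lambda\overline U_j)^m\le\delta w_j^m+\frac{c_j-c_{j-1}}h .
\end{equation}
We have $\overline U_j\le\beta_jf+c_j$, $\beta_j\le(1+1/m)b_j$, and $(1+1/m)^m\le2$. Young's inequality gives $2\tau\lambda^mf^m\le\delta f+C_1(\tau\lambda^m)^p$ with $C_1=C_1(m,\delta)$. Using also $b_j\le1$, we get
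\begin{align*}
(\lambda\overline U_j)^m&\le\frac{b_j^m}\tau\,2\tau\lambda^mf^m+(\lambda c_j)^m\\
&\le\delta w_j^m+(C_1+K^m)\big(\lambda(jh+\tau)\big)^{mp}.
\end{align*}
On the other hand, $h\le\tau$ implies $c_j-c_{j-1}\ge h\,2^{1-p}pK(\lambda(jh+\tau))^{mp}$. Thus \eqref{eq:need} holds if $2^{1-p}pK\ge C_1+K^m$, which is true for large $K$.

\smallskip\noindent\emph{Step 3: Comparison.} Take $h$ so small that $y\mapsto y-h(\lambda y)^m$ is strictly increasing on $[c_0,\infty)$. We prove by induction that $U_j\le\overline U_j$. For $j=0$ this holds because $a_0=1$. If it holds for $j-1$, then \eqref{eq:sub} and \eqref{eq:super} give
\[
U_j-h(\lambda U_j)^m\le\overline U_j-h(\lambda\overline U_j)^m\qquad\text{on }\{v_j>w_j\}.
\]
Since $\overline U_j\ge c_0$, it follows that
\[
G_\lambda v_j\le G_\lambda w_j+a_jf+c_j\qquad\text{on }\{v_j>w_j\}.
\]
The function $a_jf+c_j$ is $\lambda$-supermedian. By the domination principle (Lemma \ref{lem:dom}), the last inequality holds on all of $X$.

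\smallskip\noindent\emph{Step 4: The limit $h\to0$.} The sequence $(\beta_j)$ is the implicit Euler scheme for the monotone problem
\[
\beta'=-\frac{1-\delta}{\tau}\min\{\beta,m\}^m,\qquad\beta(0)=1+m,
\]
and so $\beta_{\lfloor t/h\rfloor}\to\beta(t)$. The solution $\beta$ vanishes from the time
\[
\frac{\tau}{1-\delta}\Big(\frac1{m^m}+\frac{m^{1-m}}{1-m}\Big)=\frac{\kappa\tau}{1-\delta}
\]
onwards. For such $t$ we have $t\ge\tau$. As $f$ is finite, the bound $U_j\le\beta_jf+c_j$ yields $\lambda G_\lambda S_t^\veps g\le K(\lambda(t+\tau))^p\le2^pK(\lambda t)^p$.
\end{proof}

\begin{corollary}\label{cor:major}
Let $\lambda\ge0$ and $\tau>0$. If $f$ is $\lambda$-supermedian, $G_\lambda u_0\le f$, and $G_\lambda[f^q]\le\tau^qf$, then $T_\lambda(u_0)\le\kappa\tau$.
\end{corollary}

\begin{proof}
Again we may assume that $\lambda=0$. Let $\D\ni g\le u_0$, $t>\kappa\tau$, and $0<\veps'\le\veps$. Proposition \ref{prop:barrier} applies with both parameters equal to $\veps'$, and with $\delta$ determined by $t=\kappa\tau/(1-\delta)$. It gives
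\[
G_\veps S^\veps_tg\le G_{\veps'}S^{\veps'}_tg\le C_\delta(\veps')^{p-1}t^p .
\]
Letting $\veps'\to0$, we obtain $S^\veps_tg=0$.
\end{proof}

\subsection{Extinction}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
(a) Combine Proposition \ref{prop:lower} with Corollary \ref{cor:major} for $f=Gu_0$.

\smallskip\noindent(b) If $\Theta_0(u_0)<\tau<\infty$, then $F=2\eta Gu_0$ has the required property whenever $(2\eta\tau)^q\le\eta$. Conversely, given $F$, let $f:=\eta^{-1}G[F^q+\eta u_0]$. This function is $0$-supermedian, $Gu_0\le f\le F/\eta$, and $G[f^q]\le\eta^{1-q}f$. Corollary \ref{cor:major} shows that $T(u_0)<\infty$.

\smallskip\noindent(c) Let $\theta\in(0,1)$, and let $(v_j)$, $(\tilde v_j)$, $(z_j)$ solve \eqref{eq:scheme} with data $g$, $\tilde g$, $\theta g+(1-\theta)\tilde g$. Set $w_j:=\theta v_j+(1-\theta)\tilde v_j$. By \eqref{eq:discdual} with $\lambda=\veps$ and by concavity,
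\[
G_\veps w_{j-1}\le G_\veps w_j+hw_j^m .
\]
If $G_\veps z_{j-1}\le G_\veps w_{j-1}$, then on $\{z_j>w_j\}$
\[
G_\veps z_j=G_\veps z_{j-1}-hz_j^m\le G_\veps w_{j-1}-hw_j^m\le G_\veps w_j .
\]
By Lemma \ref{lem:dom} and induction, $G_\veps z_j\le G_\veps w_j$ on $X$ for all $j$. Let $h\to0$, and then $g\uparrow u_0$ and $\tilde g\uparrow\tilde u_0$. We get
\[
T(\theta u_0+(1-\theta)\tilde u_0)\le\max\{T(u_0),T(\tilde u_0)\}.
\]
To conclude, we may assume that $a:=T(u_0)^p$ and $\tilde a:=T(\tilde u_0)^p$ are positive and finite. Then $u_0/a$ and $\tilde u_0/\tilde a$ have extinction time $1$, and $(u_0+\tilde u_0)/(a+\tilde a)$ is a convex combination of them.
\end{proof}

\subsection{Boundedness}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
\emph{Lower bounds.} Let $\lambda>0$. If $0\le w\le k$, Corollary \ref{cor:major} applies to $w$ with $f=k/\lambda$ and $\tau=k^{1-m}/\lambda$. Hence
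\begin{equation}\label{eq:bdd}
T_\lambda(w)\le\frac{\kappa}{\lambda}\|w\|_\infty^{1-m}.
\end{equation}
For $\veps>\lambda$ and $\D\ni g\le u_0$ we have $S^\veps_tg\le u(t)$. Using \eqref{eq:bdd} with $w=S^\veps_tg$, and the semigroup property, we obtain
\begin{equation}\label{eq:key}
\Theta_\lambda(u_0)\le T_\lambda(u_0)\le t+\frac\kappa\lambda\|u(t)\|_\infty^{1-m}.
\end{equation}
If $0<\|u(t)\|_\infty<\infty$, the choice $\lambda=\kappa\|u(t)\|_\infty^{1-m}/t$ gives $\Lambda(2t)\le\lambda$. If $u(t)=0$, then $\Lambda(2t)=0$ by Theorem \ref{thm:ext}. Letting $\lambda\to\infty$ in \eqref{eq:key} gives the lower bound for $T^{\rm b}$.

\smallskip\noindent\emph{Upper bounds.} Suppose that $\Theta_\lambda(u_0)\le\tau$ with $\tau>0$. If $\lambda=0$, then $u(t)=0$ for $t\ge\kappa\tau$. If $\lambda>0$, let
\[
0<\veps\le\lambda,\qquad\D\ni g\le u_0,\qquad v=S^\veps g,\qquad t>s:=\frac{\kappa\tau}{1-\delta}.
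\]
We use in turn Proposition \ref{prop:exist}(c), then \eqref{eq:dual} and \eqref{eq:Jensen}, and then Proposition \ref{prop:barrier} with $f=G_\lambda u_0$:
\begin{align*}
(t-s)\Big(\frac st\Big)^{mp}v^m(t)&\le\int_s^tv^m\dd\sigma\le G_\lambda v(s)+\int_s^t(\lambda G_\lambda v)^m\dd\sigma\\
&\le(C_\delta+C_\delta^m)\,t\,(\lambda t)^{mp}.
\end{align*}
The bound is uniform in $\veps$ and $g$. Since $\delta$ is arbitrary, $u(t)$ is bounded for every $t>\kappa\tau$. For $\delta=1/2$ and $t=2s=4\kappa\tau$, we get $\|u(t)\|_\infty^{1-m}\le C\lambda t$. Taking the infimum over all $\lambda$ with $\Theta_\lambda(u_0)\le t/(4\kappa)$ completes the proof.
\end{proof}

\section{Smoothing effects versus Hardy--Littlewood--Sobolev inequalities}

The necessity of the functional inequalities is contained in \eqref{eq:necHLS}. Their sufficiency follows by iterating \eqref{eq:fund}.

\begin{lemma}\label{lem:iter}
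Let $\|\cdot\|_*$ be a $[0,\infty]$-valued functional on nonnegative measurable functions which is monotone, positively homogeneous, and zero only at $0$. Let $\lambda\ge0$ and $0<\Gamma<\infty$, and assume that $\|(G_\lambda w)^q\|_*\le\Gamma^q\|w\|_*^q$ for all $w\ge0$. Then
\[
T_\lambda(u_0)\le4^p\,\Gamma\,\|u_0\|_*^{1-m}.
\]
\end{lemma}

\begin{proof}
We may assume that $M:=\|u_0\|_*\in(0,\infty)$. Let $\veps>\lambda$, $\D\ni g\le u_0$, and $v=S^\veps g$. Set
\[
t:=4^p\Gamma M^{1-m},\qquad t_j:=(1-2^{-j})t,\qquad M_j:=\|v(t_j)\|_* .
\]
By \eqref{eq:fund}, $v^m(t_{j+1})\le2^{p+j+1}t^{-1}G_\lambda v(t_j)$, and so
\[
M_{j+1}\le\big(2^{p+j+1}\Gamma t^{-1}\big)^qM_j^q=2^{jq-p}M^{1-q}M_j^q .
\]
Since $M_0\le M$ and $pq-q=p$, induction gives $M_j\le2^{-jp}M$. Finally, $v(t)\le2^pv(t_j)$ for $j\ge1$, so that $v(t)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lr}]
Lemma \ref{lem:iter} with $\|\cdot\|_*=\|\cdot\|_r$, together with \eqref{eq:necHLS}, gives
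\begin{equation}\label{eq:supT}
\Gamma_r(\lambda)M^{1-m}\le\sup_{\|u_0\|_r\le M}T_\lambda(u_0)\le4^p\,\Gamma_r(\lambda)M^{1-m}.
\end{equation}
Note also that $\Gamma_r(\lambda)<\infty$ as soon as $G_\lambda w\in L^{rq}$ for every $0\le w\in L^r$. Indeed, if $\|w_n\|_r=1$ and $\|G_\lambda w_n\|_{rq}\ge4^n$, then $w=\sum_n2^{-n}w_n$ violates this property. Part (b) follows from this observation, \eqref{eq:necHLS}, and \eqref{eq:supT}.

\smallskip\noindent(a) Clearly (i) implies (ii). If (ii) holds, then \eqref{eq:key} gives $T_1(u_0)<\infty$ for each $u_0\in L^r$, and (iii) follows from \eqref{eq:necHLS} and the observation above. Assume (iii), and write $u_0=\min\{u_0,n\}+(u_0-n)_+$. For $\lambda\ge1$, Theorem \ref{thm:ext}(c) applied to $\Op-\lambda$, \eqref{eq:bdd}, and \eqref{eq:supT} yield
\[
\Theta_\lambda(u_0)^p\le T_\lambda(u_0)^p\le(\kappa/\lambda)^pn+C\,\Gamma_r(1)^p\|(u_0-n)_+\|_r .
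\]
Let $\lambda\to\infty$ and then $n\to\infty$. We get $\inf_\lambda\Theta_\lambda(u_0)=0$, and (i) follows from Theorem \ref{thm:smooth}.

\smallskip\noindent(c) The upper bound follows from Theorem \ref{thm:smooth}, since $\Theta_\lambda(u_0)\le4^p\Gamma_r(\lambda)M^{1-m}$. For the lower bound, let $k:=\sup_{\|u_0\|_r\le M}\|u(t)\|_\infty$ be finite, and take $\lambda=\kappa k^{1-m}/t$. Then $T_\lambda(u_0)\le2t$ for all these data, by \eqref{eq:key} if $k>0$ and by definition if $k=0$. Hence $\Gamma_r(\lambda)\le2tM^{m-1}$ by \eqref{eq:supT}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dich}]
(a) Let $w^\sharp(x):=\esssup_{B_1(x)}w$ and $\|w\|_*:=\|w^\sharp\|_1$. We have $w\le|B_1|^{-1}\one_{B_1}*w^\sharp$. As $G$ is the convolution with a nonnegative measure, it follows that
\[
(Gw)^\sharp\le|B_1|^{-1}G[\one_{B_2}]*w^\sharp .
\]
The function $G[\one_{B_2}]$ is bounded by a finite sum of translates of $G[\one_{B_1}]$, so it belongs to $L^q$. By Young's inequality for convolutions,
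\[
\|(Gw)^q\|_*=\|(Gw)^\sharp\|_q^q\le|B_1|^{-q}\|G[\one_{B_2}]\|_q^q\,\|w\|_*^q .
\]
Lemma \ref{lem:iter} now applies, because bounded and compactly supported data have $\|u_0\|_*<\infty$.

\smallskip\noindent(b) By monotone convergence it suffices to consider $u_0\in\D$. Suppose that mass is lost by time $t$, that is, $\nu:=u_0-u(t)$ has integral $\ell>0$. We show that $G[\one_{B_1}]\in L^q$.

Let $v=S^\veps u_0$ with $\veps\le\lambda$, and let $W:=\int_0^tv^m\dd\sigma$. Then $\|W\|_q\le t\|u_0\|_1^m$, and \eqref{eq:dual} reads
\[
G_\lambda[u_0-v(t)]=W-(\lambda-\veps)G_\lambda W.
\]
Letting $\veps\to0$, we find
\begin{equation}\label{eq:Gnu}
\|G_\lambda\nu\|_q\le2t\|u_0\|_1^m\qquad\text{for all }\lambda>0.
\end{equation}
To replace $\nu$ by a nonnegative function, we argue as in the proof of Wiener's lemma. Take Schwartz functions $\phi,\chi$ with $\phi\ge0$, $\phi(0)>0$, $\operatorname{supp}\widehat\phi\subset B_1$, and $\widehat\chi=1$ on $B_1$. Let $\phi_R:=R^{-N}\phi(\cdot/R)$, and define $\chi_R$ in the same way. Then $\phi_R*\chi_R=\phi_R$, and $\zeta_R:=\nu*\chi_R-\ell\chi_R$ tends to $0$ in $L^1$ as $R\to\infty$. Fix $R$ so large that $\|\zeta_R\|_1\le\ell/2$ and $\inf_{B_1}\phi_R>0$. The identity
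\[
\ell\,G_\lambda\phi_R=\phi_R*G_\lambda\nu-\zeta_R*G_\lambda\phi_R
\]
gives $\frac\ell2\|G_\lambda\phi_R\|_q\le\|\phi\|_1\|G_\lambda\nu\|_q$. By \eqref{eq:Gnu} and monotone convergence as $\lambda\to0$, we get $G\phi_R\in L^q$. Hence $G[\one_{B_1}]\in L^q$.
\end{proof}

\section{Green functions versus capacities}

In this section we assume \eqref{K}. Let $\lambda\ge0$, $R=\lambda^{-1/\alpha}\in(0,\infty]$, and $\omega(s):=\min\{1,(R/s)^{2\alpha}\}$. Integrating the heat kernel bounds against $\e^{-\lambda t}$, we see that the kernel of $G_\lambda$ satisfies
\begin{equation}\label{eq:Gbounds}
c\,|x-y|^{\alpha-N}\one_{|x-y|\le2R}\le\mathbb G_\lambda(x,y)\le C|x-y|^{\alpha-N}\omega(|x-y|).
\end{equation}
By Fubini's theorem, it follows that for $w\ge0$
\begin{equation}\label{eq:layer}
c\int_0^Rs^{\alpha-N}\Big(\int_{B_s(x)}w\Big)\frac{\mathrm ds}s\le G_\lambda w(x)\le C\int_0^\infty s^{\alpha-N}\omega(s)\Big(\int_{B_s(x)}w\Big)\frac{\mathrm ds}s .
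\end{equation}
The second half of the next proof adapts to the resolvent an argument for Riesz potentials from \cite{MV,KV}.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
By Theorems \ref{thm:ext} and \ref{thm:smooth}, it suffices to prove that $T_\lambda(u_0)\eqsim[u_0]_R$.

\smallskip\noindent\emph{Lower bound.} Assume that $T_\lambda(u_0)<\infty$. Let $B$ be a ball of radius at most $R$, and let $w:=\min\{u_0,n\}\one_B$. By \eqref{eq:Gbounds}, and by \eqref{eq:necHLS} with $r=1$,
\[
\int_B(I_\alpha w)^q\dd x\le C\|G_\lambda w\|_q^q\le C\,T_\lambda(u_0)^q\int_Bw\dd x .
\]
On $B$ we have $I_\alpha w\ge(\operatorname{diam}B)^{\alpha-N}\int_Bw$. Since $q>1$, this bounds $\int_Bw$ independently of $n$, and so $u_0\in L^1(B)$. Letting $n\to\infty$ gives $[u_0]_R\le CT_\lambda(u_0)$.

\smallskip\noindent\emph{Upper bound.} Both quantities are homogeneous of degree $1-m$ in $u_0$, so we may assume that $[u_0]_R=1$. Let $\mu:=u_0\dd x$. The lower bound on $I_\alpha$ just used, and a covering argument, give
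\begin{equation}\label{eq:growth}
\mu(B_s(x))\le Cs^{N-\alpha p}\ \text{ for }s\le R,\qquad\mu(B_s(x))\le Cs^NR^{-\alpha p}\ \text{ for }s\ge R.
\end{equation}
Define, with the convention that $R^{\alpha-\alpha p}=0$ if $R=\infty$,
\[
f:=G_\lambda u_0+R^{\alpha-\alpha p},\qquad H_x(s):=R^{\alpha-\alpha p}+\int_s^R\sigma^{\alpha-N}\mu(B_\sigma(x))\frac{\mathrm d\sigma}\sigma .
\]
By \eqref{eq:growth} and \eqref{eq:layer},
\begin{equation}\label{eq:H}
H_x(s)\le Cs^{\alpha-\alpha p}\quad\text{for }0<s\le R,\qquad\text{and}\qquad H_x(0)\le Cf(x).
\end{equation}

Let $s\le R/2$ and $y\in B_s(x)$. If $z\notin B_{2s}(x)$, then $|y-z|\ge|x-z|/2$. Hence \eqref{eq:Gbounds} and \eqref{eq:growth} give
\[
f(y)\le CI_\alpha[u_0\one_{B_{2s}(x)}](y)+CH_x(s).
\]
Since $[u_0]_R=1$, we deduce that
\begin{equation}\label{eq:ballf}
\int_{B_s(x)}f^q\dd y\le C\mu(B_{2s}(x))+Cs^NH_x(s)^q\qquad\text{for }s\le R/2.
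\end{equation}
In particular $f$ is finite, and hence $\lambda$-supermedian. If $R<\infty$, then \eqref{eq:ballf} with $s=R/2$ and a covering argument also give $\int_{B_s(x)}f^q\le Cs^NR^{-\alpha p}$ for $s\ge R/2$. Inserting these bounds into \eqref{eq:layer}, we get
\[
G_\lambda[f^q](x)\le CH_x(0)+C\int_0^Rs^{\alpha-1}H_x(s)^q\dd s .
\]
Write $H_x(s)^q=H_x(R)^q+q\int_s^RH_x^{q-1}|H_x'|$ and use Fubini's theorem:
\[
\int_0^Rs^{\alpha-1}H_x(s)^q\dd s=\frac1\alpha R^{\alpha-\alpha p}+\frac q\alpha\int_0^Rs^\alpha H_x(s)^{q-1}|H_x'(s)|\dd s .
\]
By \eqref{eq:H} and $(p-1)(q-1)=1$, we have $s^\alpha H_x(s)^{q-1}\le C$. The right-hand side is therefore at most $CH_x(0)$. Thus $G_\lambda[f^q]\le Cf$, and Corollary \ref{cor:major} gives $T_\lambda(u_0)\le C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cap}]
The assumption on $m$ means that $\alpha p<N$. Each of the three quantities is infinite unless $u_0\in L^1_{\rm loc}$, so we may assume that $\mu=u_0\dd x$ is a Radon measure. We use the trace theorem of Maz'ya, Adams, and Dahlberg \cite[Theorem 7.2.1]{AH}. It states that the best constants $A_1,A_2,A_3$ in
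\begin{gather*}
\|I_\alpha w\|_{L^p(\mu)}\le A_1\|w\|_p,\qquad\|I_\alpha[\one_E\,\mu]\|_q\le A_2\,\mu(E)^{1/q},\\
\mu(E)\le A_3^p\capa_{\alpha,p}(E),
\end{gather*}
over all $w\in L^p$ and all compact $E$, are comparable. By Theorem \ref{thm:explicit}, $T(u_0)\le C[u_0]_\infty\le CA_2$. By \eqref{eq:Gbounds} with $\lambda=0$, and by \eqref{eq:necHLS} with $r=1$ applied to $u_0\one_E$, we have $A_2\le CT(u_0)$. This proves the first statement. The second follows because $T(u(t))=T-t$, see Remark \ref{rem:minimal}(a).
\end{proof}

\section{Various examples}\label{sec:examples}

\subsection{The Laplacian and the fractional Laplacian}
Assume \eqref{K} and $m<m_c$.

\smallskip\noindent\emph{The Marcinkiewicz condition is sufficient.} The classical Hardy--Littlewood--Sobolev inequality gives $|E|^{1-1/p_*}\le C\capa_{\alpha,p}(E)$. Corollary \ref{cor:cap} therefore contains the bound $T(u_0)\le C\|u_0\|_{L^{p_*,\infty}}^{1-m}$ of \cite{V06,VV,BPQ}.

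\smallskip\noindent\emph{No integrability above $L^1$ is necessary.} Let $\sigma$ be a compactly supported singular probability measure such that $\sigma(B_s(x))\le C_\sigma s^d$ for all $x$ and $s$, with $N-\alpha p<d<N$. Its mollifications $\sigma_j$ obey the same bound. For any ball $B$, interpolating $x\mapsto\sigma_j(B\cap B_s(x))$ between $L^1$ and $L^\infty$ gives
\[
\|I_\alpha[\sigma_j\one_B]\|_q\le C\,\sigma_j(B)^{1/q}\int_0^\infty s^{\alpha-N/p}\min\{C_\sigma s^d,1\}^{1/p}\frac{\mathrm ds}s .
\]
The integral converges, so $\sup_jT(\sigma_j)<\infty$ by Theorem \ref{thm:explicit}. By Theorem \ref{thm:ext}(c) and monotone convergence, the solution with datum $u_0=\sum_j2^{-j}\sigma_j$ vanishes in finite time. As $\sigma$ is singular, the mollifiers can be chosen so that $\|\sigma_j\|_{1+1/j}\ge4^j$. Then $u_0$ has compact support and belongs to no $L^r$ with $r>1$.

\smallskip\noindent\emph{The Morrey condition is not sufficient.} Suppose that $k:=\alpha p$ is an integer, for example $N=4$, $\alpha=2$, $m=1/3$. Write $x=(x',x'')\in\R^k\times\R^{N-k}$ and let $u_0=\one_{\{|x'|<1\}}$. Then \eqref{eq:Morrey} holds. However, $I_\alpha[u_0\one_{B_R}]\ge c|x'|^{\alpha-k}$ for $|x|<R/2$ and $|x'|>1$, and $(k-\alpha)q=k$. Hence $[u_0]_R^q\ge c\log R$ for large $R$, and the solution never vanishes.

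\subsection{Other L\'evy operators}
We take $N\ge3$ and use Green function estimates collected in \cite[Section 7]{BE}.

\smallskip\noindent\emph{A mixed operator.} For $-\Op=-\Delta+(-\Delta)^{\alpha/2}$ with $\alpha<2$, the Green function is bounded by a multiple of $\min\{|x|^{2-N},|x|^{\alpha-N}\}$. It belongs to $L^{1/m}$ when
\[
\frac{N-2}N<m<\frac{N-\alpha}N .
\]
In this range, Theorem \ref{thm:Lr} shows that every integrable solution is bounded for $t>0$ and also vanishes in finite time. Neither of the two summands has such a range.

\smallskip\noindent\emph{Anisotropic operators.} Let $-\Op=\sum_i(-\partial^2_{x_ix_i})^{\alpha_i/2}$ with $\alpha_i\in(0,2)$, and let $d:=\sum_i1/\alpha_i$. Then $\mathbb G_1\in L^{1/m}$ if $d(1-m)<1$, and scaling gives
\[
\Gamma_1(\lambda)=\lambda^{d(1-m)-1}\Gamma_1(1).
\]
By Remark \ref{rem:Levy}, $L^1$--$L^\infty$-smoothing holds exactly when $d(1-m)<1$. In that case Theorem \ref{thm:Lr}(c) shows that
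\[
\sup_{\|u_0\|_1\le M}\|u(t)\|_\infty\quad\text{is comparable to}\quad(Mt^{-d})^{\frac1{1-d(1-m)}},
\]
with constants depending on the operator and on $m$.

\smallskip\noindent\emph{Operators of order zero.} For $-\Op=I-J\ast$ with $J$ a probability density, the measure $\mathbb G_1$ has an atom at the origin. For the geometric stable operator, with symbol $\log(1+|\xi|^\alpha)$, $\mathbb G_1$ belongs to no $L^s$ with $s>1$. In both cases, and for every $m<1$, some integrable datum gives a solution that is unbounded at all times. For the first operator with $J\in L^\infty$, this is the opposite of what happens when $m>1$ \cite[Section 5]{BE}.

\appendix

\section{The domination principle}

The following lemma is classical in potential theory. We include a proof adapted to \eqref{HL}.

\begin{lemma}\label{lem:dom}
Let $\lambda>0$ and $0\le v\in L^1$. Let $w\ge0$ be such that $G_\lambda w$ is finite, and let $f$ be $\lambda$-supermedian. If $G_\lambda v\le G_\lambda w+f$ on $\{v>w\}$, then the same inequality holds on $X$.
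\end{lemma}

\begin{proof}
Set $g:=(v-w)_+$ and $\tilde f:=f+G_\lambda[(w-v)_+]$. The function $\tilde f$ is $\lambda$-supermedian. Subtracting $G_\lambda[\min\{v,w\}]$, we see that $G_\lambda g\le\tilde f$ on $\{g>0\}$, and we must show that $\xi:=(G_\lambda g-\tilde f)_+\in L^1$ is zero. Note that $g=0$ on $E:=\{\xi>0\}$. With $Q_s:=\e^{-\lambda s}P_s$,
\[
G_\lambda g=Q_sG_\lambda g+\int_0^sQ_\sigma g\dd\sigma\le Q_s\xi+\tilde f+\int_0^sQ_\sigma g\dd\sigma .
\]
Subtract $\tilde f$ and integrate over $E$. This gives
\[
(1-\e^{-\lambda s})\|\xi\|_1\le\int_0^s\int_EQ_\sigma g\dd x\dd\sigma .
\]
As $\int_EQ_\sigma g\to\int_Eg=0$ when $\sigma\to0$, the right-hand side is $o(s)$. Hence $\xi=0$.
\end{proof}

\section{Existence and a priori results}\label{app:existence}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We follow \cite{CP}. By \eqref{HL}, the operator $A:=h(\veps-\Op)$ is densely defined and $\mathfrak m$-accretive in $L^1$, its resolvents are sub-Markovian, and $\|Aw\|_1\ge h\veps\|w\|_1$. These are the hypotheses of the theorem of Brezis and Strauss \cite[Section 1]{BS}. It gives, for each $g\in L^1$, a unique $w\in\mathrm{dom}(\Op)$ such that
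\[
|w|^{q-1}w+Aw=g.
\]
Moreover, the map $g\mapsto v:=|w|^{q-1}w$ is an order-preserving $L^1$-contraction, and it does not increase any $L^r$-norm. This solves \eqref{eq:scheme}. If $g\in\D$ and $v'$ is the solution for some $\veps'>\veps$, then $v'$ solves the equation for $\veps$ with right-hand side $g-h(\veps'-\veps)(v')^m\le g$. Hence $v'\le v$.

The domain of $v\mapsto(\veps-\Op)[v^m]$ is dense in $\D$ for the $L^1$-norm. Indeed, if $g\in\D$ vanishes outside a set of finite measure, then $(nG_n[g^m])^q$ belongs to this domain and converges to $g$ in $L^1$. The theorem of Crandall and Liggett \cite{CL} now gives (a), and the properties in (b) pass to the limit.

If $(v_j)$ solves \eqref{eq:scheme} with step $h$, then $(av_j)$ solves it with step $a^{1-m}h$. This proves the scaling in (c). For $a=(s/t)^p\le1$, it follows that $aS^\veps_tg=S^\veps_s[ag]\le S^\veps_sg$, which is the time-monotonicity of B\'enilan and Crandall \cite{BC2}.
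\end{proof}

\end{document}
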